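\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathscr H^{N-1}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Yc}{\mathcal Y^{\rm cav}_p}
\newcommand{\Yk}{\mathcal Y^{\rm cav}_{p,\kappa}}
\newcommand{\Yf}{\mathcal Y^{\rm frac}_{p,b}}
\newcommand{\SE}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\supp}{supp}

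\title[A short proof of existence for Eulerian-Lagrangian models]{A short proof of existence for Eulerian-Lagrangian models with cavitation and fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bresciani, Friedrich, and Mora-Corral proved the existence of minimizers for energies that couple a deformation, which may cavitate or fracture, to a possibly discontinuous field on the deformed configuration. We give a shorter proof of their three compactness and lower semicontinuity theorems, with no additional hypotheses. The central step is a direct proof that, under condition (INV), the surface energy of a Sobolev deformation is the perimeter of its geometric image relative to its topological image. This follows by averaging the topological images of concentric balls and makes no reference to cavities. The other ingredients are a uniform Lusin condition and a single compactness argument for all three settings. Neither the structure theory of cavitation nor the weak continuity of the Jacobian determinant is assumed.
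\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Nematic elastomers, multiphase solids, and deformable ferromagnets are described by two unknowns: a deformation $y\colon\Omega\to\R^N$ and a field $v$ whose domain is the deformed body. Bresciani, Friedrich, and Mora-Corral \cite{BFM} developed an existence theory for such models when the body can cavitate or break. A typical energy is
\begin{equation}\label{eq:model}
\int_\Omega W(\nabla y,v\circ y)\dd x+\int_{G_y}|\nabla v|^2\dd\xi+\SE(y)+\haus(J_v\cap T_y).
\end{equation}
Here $G_y$ is the geometric image, that is, the region occupied by matter. The topological image $T_y$ is an open set which also contains the cavities. The functional $\SE$ measures the surface created by $y$, and $J_v$ is the jump set of $v$.

There are two obstacles to the direct method. First, $v\circ y$ has to pass to the limit while both maps vary. Second, the last term of \eqref{eq:model} is not lower semicontinuous: a cavity may close and leave behind a jump of $v$, which must be paid for by the loss of surface energy.

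In \cite{BFM}, the first obstacle is overcome through the convergence of the inverse deformations, of their Jacobians, and of preimages. The second is treated with the structure theory of cavitation from \cite{HM12}, a convergence theorem for the union of the cavities, and extensions of $v$ by generic constants. We replace these arguments with three observations.
\begin{enumerate}[(1)]
\item The energy bounds the measure of preimages of small sets, uniformly along the sequence. Hence convergence almost everywhere in the actual space pulls back to convergence in measure (Lemma~\ref{lem:comp}).
\item Averaging the topological images of concentric balls turns a radial test function $\phi$ into a function $\hat\phi\in W^{1,1}_0(T_y)$ with $\hat\phi\circ y=\phi$. By linearity and density, every test function can be lifted in this way. The suprema defining the two sides of
\begin{equation}\label{eq:key}
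\SE(y)=\per(G_y;T_y)
\end{equation}
can then be compared directly (Proposition~\ref{prop:key}).
\item By \eqref{eq:key}, the last two terms of \eqref{eq:model} add up to the measure of the jump set of the single map $(\chi_{G_y}v,\chi_{G_y})$ in $T_y$. Ambrosio's theorem, applied to this map, gives compactness and lower semicontinuity together.
\end{enumerate}
In particular, individual cavities never enter the treatment of \eqref{eq:model}.

\subsection{Literature on Eulerian-Lagrangian energies and cavitation}
For purely elastic bodies, existence results can be found in \cite{BD,BHM,Br,HS}. The scheme of working on compact subsets of the limiting topological image is taken from \cite{BHM,BFM}. We know of no proof of the theorems of \cite{BFM} other than the original one.

Condition (INV) is due to M\"uller and Spector \cite{MS}. The functional $\SE$ is due to Henao and Mora-Corral \cite{HM10}, who proved the weak continuity of the Jacobian determinant under a bound on $\SE$. We reprove this in Proposition~\ref{prop:closure}. The $BV$ estimate for inverses used there is their idea; we fix the sign of the limiting Jacobian with oscillating test functions.

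When $\SE(y)$ is finite, \eqref{eq:key} and the decomposition in Lemma~\ref{lem:cavities} follow from \cite{HM12}, which builds on \cite{MS,CDL}. In that case our lifts amount to compositions with the Sobolev inverse of \cite{HM15}; see \cite{Sv} for the origin of such results. That a Sobolev inverse forces $\SE(y)=0$ in the absence of cavities is also known, see \cite[Lemma~2.1]{Ka} and the references there. What we add is the direct construction of the lifts, which needs no information on $\SE(y)$ and lets us derive those results instead of starting from them. Other known statements that we reprove are credited where they appear.

\subsection{Main results}
Let $p>N-1$. We consider the three settings of \cite{BFM}.

\smallskip\noindent\textbf{(a) Sobolev deformations.} The map $y\in W^{1,p}$ satisfies (INV), the field $v$ may jump, and the energy is of the form \eqref{eq:model}.

\smallskip\noindent\textbf{(b) Sobolev deformations with large cavities.} In addition, every cavity has volume at least $\kappa>0$, and $v$ is a Sobolev map on $T_y$ with the cavities removed.

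\smallskip\noindent\textbf{(c) Deformations with bounded variation.} The map $y\in SBV^p$ is bounded and almost everywhere injective. The energy also controls $\haus(J_y)$, the perimeter of $G_y$, and the whole jump set of $v$.

\begin{theorem}[Compactness, lower semicontinuity, and existence]\label{thm:intro}
Let $W$ be continuous, coercive, and polyconvex. In each of the settings {\rm(a)--(c)}, bounded sequences of states with bounded energy have convergent subsequences, along which the energy is lower semicontinuous. Consequently, minimizers exist under Dirichlet conditions on $y$ and compact constraints on $v$.
\end{theorem}

The full statement is Theorem~\ref{thm:main}. It contains Theorems~4.2, 4.6, and 4.9 of \cite{BFM}, which are the precise forms of Theorems~1.1--1.3 there.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the definitions and the background results that we quote. Section~\ref{sec:key} proves \eqref{eq:key}, and Section~\ref{sec:conv} deals with sequences of deformations. The main theorem is proved in Section~\ref{sec:main}. Subsection~\ref{sub:material} is needed only for setting (b). Setting (c) uses only Section~\ref{sec:prelim} and Subsection~\ref{sub:approx}.

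\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $N\ge2$, $m\ge1$, $p>N-1$, and $\Omega\subset\R^N$ is a bounded Lipschitz domain. We write $|A|$ for Lebesgue measure and $\cong$ for equality up to a Lebesgue null set. The symbols $\nabla$ and $D$ denote approximate and distributional gradients. The relative perimeter of $G$ in an open set $O$ is
\[
\per(G;O)=\sup\Big\{\int_G\dv f\dd\xi:\ f\in C_c^\infty(O;\R^N),\ |f|\le1\Big\}.
\]
Functions in $W^{1,1}_0(O)$ are extended by zero. We will use that the product of a uniformly bounded, a.e.\ convergent sequence and a weakly convergent sequence in $L^1(\Omega)$ converges weakly to the product of the limits.

\subsection{Approximately differentiable maps}
Let $y\colon\Omega\to\R^N$ be approximately differentiable a.e. If $y$ is injective and approximately differentiable on a measurable set $E$, then $y(E)$ is measurable, and the area formula \cite[Section~3.1.5]{GMS} gives
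\begin{equation}\label{eq:area}
\int_E\psi(y)\,|\det\nabla y|\dd x=\int_{y(E)}\psi\dd\xi\qquad\text{for all measurable }\psi\ge0.
\end{equation}
Condition $(N^{-1})$ means that preimages of null sets are null. Suppose it holds, and let $f$ be approximately differentiable a.e.\ in $\R^N$. Then $\nabla(f\circ y)\cong\nabla f(y)\nabla y$, because $f$ and $y$ agree with $C^1$ maps off sets of arbitrarily small measure \cite[3.1.16]{Fe}. In particular, for $\phi\in C^1(\Omega)$,
\begin{equation}\label{eq:chain}
f\circ y\cong\phi\quad\Longrightarrow\quad\nabla f(y)\det\nabla y\cong(\cof\nabla y)\nabla\phi.
\end{equation}

If $\det\nabla y>0$ a.e., the \emph{geometric domain} $\Omega_y$ consists of the points $x$ of approximate differentiability such that $\det\nabla y(x)\neq0$ and $(y,\nabla y)$ agrees with some $(w,Dw)$, $w\in C^1$, on a compact set of density one at $x$. It has full measure. The \emph{geometric image} is $G_y:=y(\Omega_y)$.

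Let $\Y$ be the class of a.e.\ injective, a.e.\ approximately differentiable maps with $\det\nabla y>0$ a.e.\ and with $\det\nabla y$ and $\cof\nabla y$ integrable. Every $y\in\Y$ is injective on $\Omega_y$ \cite[Lemma~3]{HM11}, and satisfies $(N^{-1})$ by \eqref{eq:area}.

\begin{definition}[Surface energy]
For $y\in\Y$ and $\eta\in C_c^\infty(\Omega\times\R^N;\R^N)$, set
\[
\SE_y(\eta):=\int_\Omega\big(\cof\nabla y\cdot D_x\eta(x,y)+\dv_\xi\eta(x,y)\det\nabla y\big)\dd x,\qquad \SE(y):=\sup_{|\eta|\le1}\SE_y(\eta).
\]
\end{definition}

\subsection{Sobolev maps}
Let $y\in W^{1,p}(\Omega;\R^N)$ with $\det\nabla y>0$ a.e. Denote by $L_y$ its set of Lebesgue points and by $y^*$ its precise representative. Note that $y^*=y$ on $L_y\cap\Omega_y$. A $C^2$ domain $U\Subset\Omega$ is \emph{regular} for $y$ if:
\begin{itemize}
\item $\partial U\subset L_y$, $\haus(\partial U\setminus\Omega_y)=0$, and $\cof\nabla y$ is integrable on $\partial U$;
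\item $y^*|_{\partial U}$ is continuous and of class $W^{1,p}$, with tangential gradient induced by $\nabla y$.
\end{itemize}
In this case $\deg(y,U,\cdot)$ is the Brouwer degree determined by $y^*|_{\partial U}$, and we set
\[
V_y(U):=\{\xi\in\R^N\setminus y^*(\partial U):\ \deg(y,U,\xi)\ne0\}.
\]
This open set lies in the convex hull of $y^*(\partial U)$, and $\partial V_y(U)\subset y^*(\partial U)$. For any $C^2$ domain $U\Subset\Omega$, let $d_U$ be the signed distance to $\partial U$, positive in $U$, and let $U_s:=\{d_U>s\}$. We use the following standard facts.
\begin{enumerate}[(S1)]
\item For a.e.\ small $s$, the domain $U_s$ is regular. If $y_n\wk y$ in $W^{1,p}$, then for a.e.\ small $s$ a subsequence of $(y_n^*)$, depending on $s$, converges to $y^*$ uniformly on $\partial U_s$. See \cite[Lemma~2.9]{MS} and \cite[Lemmas~2.20 and 2.24]{BHM}.
\item If $U$ is regular, then $y^*|_{\partial U}$ maps $\haus$-null sets to $\haus$-null sets, and $|y^*(\partial U)|=0$ \cite{MM}.
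\item If $U$ is regular with outer normal $\nu$, then $\deg(y,U,\cdot)\in BV(\R^N)$ and, by \cite[Proposition~2.1]{MS},
\[
\int_{\R^N}\deg(y,U,\xi)\dv g\dd\xi=\int_{\partial U}g(y)\cdot(\cof\nabla y)\nu\dd\haus\qquad\text{for all }g\in C^1_c(\R^N;\R^N).
\]
\item If $y_n^*\to y^*$ uniformly on $\partial U$ and $\xi_n\to\xi\notin y^*(\partial U)$, then $\xi_n\notin y_n^*(\partial U)$ and $\deg(y_n,U,\xi_n)=\deg(y,U,\xi)$ for large $n$. This is the homotopy invariance of the degree.
\end{enumerate}

\begin{definition}[Condition (INV) and images]\label{def:inv}
A regular domain $U$ is \emph{good} if, for a.e.\ $x\in\Omega$,
\[
y(x)\in V_y(U)\iff x\in U.
\]
The map $y$ satisfies (INV) if, for every $a\in\Omega$, almost every ball $B(a,r)\Subset\Omega$ is good. The class $\Yc$ consists of the maps $y\in W^{1,p}(\Omega;\R^N)$ that satisfy (INV) and have an integrable, a.e.\ positive Jacobian. For such maps we set
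\[
T_y:=\bigcup_{U\text{ good}}V_y(U),\qquad K_y(a):=\bigcap_{B(a,r)\text{ good}}\overline{V_y(B(a,r))},\qquad C_y:=\{a\in\Omega:\ |K_y(a)|>0\}.
\]
The set $T_y$ is the \emph{topological image}, the sets $K_y(a)$ with $a\in C_y$ are the \emph{cavities}, and $M_y:=T_y\setminus\bigcup_{a\in C_y}K_y(a)$ is the \emph{material image}. For $\kappa>0$, the class $\Yk$ consists of those $y\in\Yc$ whose cavities all have volume at least $\kappa$.
\end{definition}

\begin{remark}
\begin{enumerate}[(a)]
\item Countably many good balls cover $\Omega$ and separate its points. Hence every $y\in\Yc$ belongs to $\Y$, and $|G_y\setminus T_y|=0$.
\item In \cite{BFM}, the sets $G_y,T_y,M_y$ are denoted by $\mathrm{im}_{\rm G}(y,\Omega)$, $\mathrm{im}_{\rm T}(y,\Omega)$, $\mathrm{im}_{\rm M}(y,\Omega)$. Good domains there satisfy two further Lebesgue-point conditions in the parameter $s$. These hold for almost every $U_s$ \cite[Lemma~2.20]{BHM}, so they can be added to the definition of regularity without changing any proof below. By Lemma~\ref{lem:nested} and Corollary~\ref{cor:good}, both conventions give the same sets $T_y$ and $K_y(a)$.
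\end{enumerate}
\end{remark}

\subsection{Maps of bounded variation}
For $q>1$ and $O$ open, $SBV^q(O)$ and $GSBV^q(O)$ are the usual spaces of special and generalized special maps of bounded variation with $\nabla w\in L^q$ and $\haus(J_w)<\infty$. For $b>0$ we set
\[
\Yf:=\{y\in\Y\cap SBV^p(\Omega;\R^N):\ \|y\|_\infty\le b\}.
\]
We use the following facts.
\begin{enumerate}[(B1)]
\item Membership in $GSBV^q$ can be checked componentwise, and $\haus$-almost every point of approximate discontinuity of such a map is a jump point. See \cite[Section~4.5]{AFP} and \cite[Section~2]{DFT}.
\item Let $A$ be bounded and open, and let $w_n\in GSBV^q(A)$ have $\|w_n\|_{q}+\|\nabla w_n\|_{q}+\haus(J_{w_n})$ bounded. Then a subsequence converges a.e.\ to some $w\in GSBV^q(A)$, with $\nabla w_n\wk\nabla w$ in $L^q$ and $\haus(J_w)\le\liminf_n\haus(J_{w_n})$. If $w$ is bounded, it lies in $SBV^q(A)$. See \cite{Am} and \cite[Theorem~4.36]{AFP}.
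\item The minors of $\nabla y_n$ of order at most $N-1$ converge weakly in $L^1$ to those of $\nabla y$ if $y_n\wk y$ in $W^{1,p}$ \cite[Theorem~8.20]{Da}. The same holds for uniformly bounded $SBV^p$ maps converging as in (B2) with $q=p$ \cite[Corollary~5.31]{AFP}.
\item A bounded $SBV$ map with zero approximate gradient and jump set of finite measure takes, up to a null set, only countably many values \cite[Theorem~4.23]{AFP}.
\end{enumerate}

For a measurable map $v\colon G\to\R^m$, we denote by $\bar v$ its extension by zero. As in \cite{BFM}, $J_v$ is the set of points at which $G$ has density one and $v$ has two different one-sided approximate limits with respect to some hyperplane.

\begin{lemma}[Adding the characteristic function]\label{lem:jump}
Let $O$ be open and $w:=(\bar v,\chi_G)$. Then $w\in GSBV^2(O)$ if and only if $\bar v\in GSBV^2(O)$ and $\per(G;O)<\infty$. In that case,
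\[
\haus(J_w\cap O)=\haus(J_v\cap O)+\per(G;O).
\]
\end{lemma}

\begin{proof}
The equivalence follows from (B1). By \cite[Theorem~3.61]{AFP}, $\haus$-almost every point of $O$ is a point of density zero of $G$, a point of density one, or a point of the reduced boundary. At points of the first kind, $w$ does not jump. At those of the second kind, it jumps exactly when $v$ does. At those of the third kind, $\chi_G$ is approximately discontinuous, so $w$ jumps at $\haus$-almost all of them.
\end{proof}

\subsection{A lower semicontinuity result}
We use Ioffe's theorem \cite[Theorem~5.8]{AFP} in the following form. Let $E\subset\Omega$ be measurable, and let $\Phi\colon\R^k\times\R^m\to[0,\infty]$ be lower semicontinuous and convex in its first argument. If $q_n\wk q$ and $z_n\to z$ in $L^1(E)$, then
\begin{equation}\label{eq:ioffe}
\int_E\Phi(q,z)\dd x\le\liminf_{n\to\infty}\int_E\Phi(q_n,z_n)\dd x.
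\end{equation}

\section{Topological image and surface energy}\label{sec:key}

In this section we fix $y\in\Yc$ and write $G$, $T$, $V(U)$ for $G_y$, $T_y$, $V_y(U)$. The first lemma is known. Its proof is the separation argument of \cite[Lemmas~7.3 and A.1]{MS}, which is also used in \cite[Subsection~2.3]{BFM}.

\begin{lemma}[Nested and disjoint images]\label{lem:nested}
Let $U$ and $U'$ be good. Then:
\begin{enumerate}[(i)]
\item $\partial V(U)=y^*(\partial U)$;
\item if $\overline U\cap\overline{U'}=\emptyset$, then $V(U)\cap V(U')=\emptyset$;
\item if $U\Subset U'$, then $V(U)\subset V(U')$ and $\haus\big(\overline{V(U)}\setminus V(U')\big)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $U$ and its complement have positive density at every point of $\partial U$. Since $U$ is good, every $x\in L_y$ therefore satisfies
\begin{equation}\label{eq:leb}
x\in\overline U\ \Longrightarrow\ y^*(x)\in\overline{V(U)},\qquad x\notin U\ \Longrightarrow\ y^*(x)\notin V(U).
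\end{equation}
This gives (i). In (ii) and (iii), the boundaries of $U$ and $U'$ are disjoint. By (S2) and the injectivity of $y$ on $\Omega_y$, the set $\Sigma:=\partial V(U)\cap\partial V(U')$ is $\haus$-null.

Put $A:=V(U)$. Put $A':=V(U')$ in case (ii) and $A':=\R^N\setminus\overline{V(U')}$ in case (iii). By \eqref{eq:leb}, neither of these open sets meets the boundary of the other, so $\partial(A\cap A')\subset\Sigma$. Projecting onto a hyperplane shows that the boundary of a nonempty bounded open set is not $\haus$-null. Hence $A\cap A'=\emptyset$, which is (ii). In case (iii) we obtain $V(U)\subset\overline{V(U')}$. As $V(U)$ misses $\partial V(U')$, it follows that $V(U)\subset V(U')$ and $\overline{V(U)}\setminus V(U')\subset\Sigma$.
\end{proof}

We call $f\in W^{1,1}(\R^N)$ a \emph{lift} of $\phi\in C^1_c(\Omega)$ if $f\circ y\cong\phi$ and $Df\cong0$ outside $G$. By \eqref{eq:chain} and \eqref{eq:area}, the gradient of a lift is determined by $\phi$, and
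\begin{equation}\label{eq:iso}
\|Df\|_{L^1(\R^N)}=\|(\cof\nabla y)\nabla\phi\|_{L^1(\Omega)}.
\end{equation}
Thus $\phi$ has at most one lift, which we denote by $\hat\phi$.

\begin{lemma}[Lifting of test functions]\label{lem:lift}
Every $\phi\in C^1_c(\Omega)$ has a lift, and $\hat\phi\in W^{1,1}_0(T)$. If $\phi$ is supported in a good ball $B$, then $\hat\phi\in W^{1,1}_0(V(B))$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to prove the second assertion.

\textbf{Step 1 (Radial functions).} Let $\phi(x)=\rho(|x-a|)$ be smooth, with $\rho$ nonincreasing and $\supp\phi=\overline{B(a,R)}\subset B$. For good radii $r$, write $B_r:=B(a,r)$ and $V_r:=V(B_r)$. These sets increase with $r$, so we can define the measurable function
\[
f(\xi):=\int_0^R|\rho'(r)|\,\chi_{V_r}(\xi)\dd r.
\]
By (INV) and Fubini's theorem, $f\circ y\cong\phi$.

Since $\chi_{V_r}\cong\min\{|\deg(y,B_r,\cdot)|,1\}$, the variation of $\chi_{V_r}$ is at most that of the degree. By (S3), every open set $A\subset\R^N$ satisfies
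\[
|Df|(A)\le\int_0^R|\rho'(r)|\int_{\partial B_r\cap y^{-1}(A)}|\cof\nabla y|\dd\haus\dd r=\int_{y^{-1}(A)}|\cof\nabla y|\,|\nabla\phi|\dd x.
\]
As a function of $A$, the right-hand side is a finite measure concentrated on $G$, and it is absolutely continuous by $(N^{-1})$. Hence $f$ is a lift of $\phi$.

Choose a good radius $R'>R$ with $B_{R'}\Subset B$. Then $f$ vanishes outside $V_{R'}$, and the compact set $\Sigma:=\overline{V_{R'}}\setminus V(B)$ is $\haus$-null by Lemma~\ref{lem:nested}. Covering $\Sigma$ with finitely many balls for which $\sum_ir_i^{N-1}$ is small, we obtain Lipschitz functions $0\le\zeta_k\le1$ that vanish near $\Sigma$ and satisfy $\|1-\zeta_k\|_{W^{1,1}}\to0$. The products $\zeta_kf$ have compact support in $V(B)$. They converge to $f$ in $W^{1,1}$ because $f$ is bounded. Thus $f\in W^{1,1}_0(V(B))$.

\textbf{Step 2 (General functions).} Mollify $\phi$ with a radially nonincreasing kernel and approximate the convolution by Riemann sums. This shows that $\phi$ is a $C^1$ limit of linear combinations $\phi_k$ of functions as in Step~1. By \eqref{eq:iso} and the Poincar\'e inequality on the bounded set $V(B)$, the lifts $\hat\phi_k$ form a Cauchy sequence in $W^{1,1}_0(V(B))$. By $(N^{-1})$, their limit is a lift of $\phi$.
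\end{proof}

\begin{proposition}[The surface energy is a relative perimeter]\label{prop:key}
We have $\SE(y)=\per(G;T)$, where both sides may be infinite.
\end{proposition}

\begin{proof}
Let $\eta\in C_c^\infty(\Omega\times\R^N;\R^N)$ and $f\in W^{1,1}(\R^N;\R^N)$ satisfy $f\circ y\cong\eta(\cdot,y)$. The chain rule gives $Df(y)=D_x\eta\,(\nabla y)^{-1}+D_\xi\eta$ a.e. Taking the trace and using \eqref{eq:area}, we find
\begin{equation}\label{eq:match}
\SE_y(\eta)=\int_G\dv f\dd\xi.
\end{equation}
It remains to construct each of $f$ and $\eta$ from the other.

Let $f\in C_c^\infty(T;\R^N)$ with $|f|\le1$. Its support is covered by finitely many sets $V(U_i)$ with $U_i$ good, so $f(y(x))=0$ for a.e.\ $x\notin\bigcup_iU_i$. Take $\theta\in C_c^\infty(\Omega;[0,1])$ equal to one on $\bigcup_iU_i$. Then \eqref{eq:match} applies to $\eta(x,\xi):=\theta(x)f(\xi)$. Hence $\per(G;T)\le\SE(y)$.

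Conversely, let $|\eta|\le1$, and extend $\eta$ by zero. Take $\theta,\psi\in C_c^\infty(\Omega)$ such that $\theta(x)=1$ whenever $\eta(x,\cdot)\not\equiv0$, and $\psi=1$ on $\supp\theta$. Let $u\in W^{1,1}_0(T;\R^N)$ be the componentwise lift of $x\mapsto\psi(x)x$, and set
\[
f(\xi):=\sin\big(\tfrac\pi2\hat\theta(\xi)\big)\,\eta(u(\xi),\xi).
\]
Then $f\circ y\cong\eta(\cdot,y)$. Replacing $\hat\theta$ and $u$ by approximations in $C_c^\infty(T)$ shows that $f$ is a $W^{1,1}$ limit of fields in $C_c^\infty(T;\R^N)$ bounded by one. By \eqref{eq:match}, $\SE_y(\eta)\le\per(G;T)$.
\end{proof}

The lifts also show that (INV) passes from balls to other domains, a fact that goes back to \cite[Section~9]{MS}.

\begin{corollary}[Almost every domain is good]\label{cor:good}
Let $U\Subset\Omega$ be a $C^2$ domain. There is $\phi\in C^1_c(\Omega)$ such that, for a.e.\ small $s$, the domain $U_s$ is good and $V(U_s)\cong\{\hat\phi>1+s\}$.
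\end{corollary}

\begin{proof}
Choose $\delta\in(0,1)$ and $\phi\in C^1_c(\Omega)$ with $\{\phi>1+s\}=U_s$ and $\{\phi=1+s\}=\partial U_s$ for $|s|<\delta$. Let $g\in C^1_c(\R^N;\R^N)$, and let $\rho\in C^1(\R)$ satisfy $\rho(0)=0$ and $\supp\rho'\subset(1-\delta,1+\delta)$. By \eqref{eq:chain}, the coarea formula, and (S3),
\begin{align*}
\int\rho'(1+s)\int_{\{\hat\phi>1+s\}}\dv g\dd\xi\dd s&=\int\rho(\hat\phi)\dv g\dd\xi=-\int_\Omega\rho'(\phi)\,g(y)\cdot(\cof\nabla y)\nabla\phi\dd x\\
&=\int\rho'(1+s)\int\deg(y,U_s,\xi)\dv g\dd\xi\dd s.
\end{align*}
Let $\rho$ vary, and let $g$ range over a countable dense set. For a.e.\ $s$, the integrable functions $\chi_{\{\hat\phi>1+s\}}$ and $\deg(y,U_s,\cdot)$ then have the same distributional gradient, so they agree a.e. Composing with $y$ shows that $U_s$ is good.
\end{proof}

\section{Convergence results}\label{sec:conv}

For a sequence $(y_n)$ we abbreviate $G_{y_n}$, $T_{y_n}$, $V_{y_n}$, and so on, by $G_n$, $T_n$, $V_n$.

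\subsection{Approximately differentiable deformations}\label{sub:approx}
Let $\gamma\colon(0,\infty)\to[0,\infty]$ be a Borel function with
\begin{equation}\label{eq:gamma}
\lim_{h\to0^+}\gamma(h)=\lim_{h\to\infty}\frac{\gamma(h)}h=\infty.
\end{equation}
In this subsection we assume that
\begin{equation}\label{eq:standing}
y_n\in\Y,\qquad y_n\to y\ \text{a.e.\ in }\Omega,\qquad\sup_n\int_\Omega\gamma(h_n)\dd x<\infty,\quad\text{where }h_n:=\det\nabla y_n.
\end{equation}
The next lemma replaces \cite[Proposition~3.4]{BFM}. Both proofs use the theorems of Lusin and Egorov, but ours needs no convergence of inverses or preimages.

\begin{lemma}[Convergence of compositions]\label{lem:comp}
The map $y$ satisfies $(N^{-1})$. If measurable maps $f_n$ converge to $f$ a.e.\ in $\R^N$, then $f_n\circ y_n\to f\circ y$ in measure in $\Omega$.
\end{lemma}

\begin{proof}
For $A$ open and $t>0$, formula \eqref{eq:area} gives
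\[
|y_n^{-1}(A)|\le|\{h_n<t\}|+\frac{|A|}t\le\frac C{\inf_{(0,t)}\gamma}+\frac{|A|}t.
\]
So for each $\varepsilon>0$ there is $\delta>0$ such that $|y_n^{-1}(A)|\le\varepsilon$ for all $n$ whenever $|A|<\delta$. Since $A$ is open, Fatou's lemma gives $|y^{-1}(A)|\le\varepsilon$ as well. This proves $(N^{-1})$.

By the theorems of Lusin and Egorov, we can choose such a set $A$ so that, on $\R^N\setminus A$, the map $f$ is continuous and $f_n\to f$ locally uniformly. Then
\[
\chi_{\R^N\setminus A}(y_n)\,|f_n(y_n)-f(y)|\to0\qquad\text{a.e.\ in }\Omega\setminus y^{-1}(A).
\]
Hence $\limsup_n|\{|f_n\circ y_n-f\circ y|>\sigma\}|\le2\varepsilon$ for every $\sigma>0$.
\end{proof}

The following result is due to Henao and Mora-Corral \cite[Theorems~1 and 2]{HM10}. We include a proof so that the argument does not rest on it. For the last step, compare \cite[Lemma~2.2]{Ka}.

\begin{proposition}[Convergence of Jacobians and geometric images]\label{prop:closure}
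Suppose in addition that $y$ is approximately differentiable a.e., that $\cof\nabla y_n\wk\cof\nabla y$ in $L^1$, and that $\SE(y_n)\le C$ for all $n$. Then $y\in\Y$ and
\[
h_n\wk\det\nabla y\ \text{in }L^1(\Omega),\qquad\chi_{G_n}\to\chi_{G_y}\ \text{in }L^1(\R^N),\qquad\SE(y)\le\liminf_{n\to\infty}\SE(y_n).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:gamma}, the sequence $(h_n)$ is weakly precompact in $L^1$. We may assume $h_n\wk h$, provided that we identify $h$.

\textbf{Step 1 (Injectivity).} Fix $\phi\in C_c^\infty(\Omega)$, and let $f_n$ equal $\phi\circ y_n^{-1}$ on $G_n$ and zero elsewhere. Testing $\SE(y_n)$ with $\phi(x)g(\xi)$ gives
\begin{equation}\label{eq:bv}
\Big|\int f_n\dv g\dd\xi+\int_\Omega g(y_n)\cdot(\cof\nabla y_n)\nabla\phi\dd x\Big|\le C\|\phi\|_\infty\|g\|_\infty\qquad\text{for }g\in C_c^\infty(\R^N;\R^N).
\end{equation}
Thus $(f_n)$ is bounded in $BV(\R^N)$, and a subsequence converges a.e.\ and in $L^1_{\rm loc}$ to some $f\in BV(\R^N)$. Lemma~\ref{lem:comp} gives $f\circ y\cong\phi$.

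Using countably many $\phi$ that separate points, we see that $y$ is injective on a set $E$ of full measure, which we take to consist of points of approximate differentiability. Using functions $\phi$ that agree locally with the coordinates, we see from the chain rule that $\nabla y$ is invertible a.e.

\textbf{Step 2 (The Jacobian).} For $\psi\in C_c(\R^N)$,
\[
\int f\psi\dd\xi=\lim_n\int_\Omega\phi\,\psi(y_n)\,h_n\dd x=\int_\Omega\phi\,\psi(y)\,h\dd x.
\]
The equality of the outer terms extends to all bounded measurable $\psi$. With $\psi=\chi_{y(E)}$ and \eqref{eq:area}, it becomes $\int_\Omega\phi|\det\nabla y|\dd x=\int_\Omega\phi h\dd x$. Hence $h\cong|\det\nabla y|$.

Let $\sigma$ be the sign of $(\det\nabla y)\circ y^{-1}$ on $y(E)$, and zero elsewhere. Passing to the limit in \eqref{eq:bv} and using \eqref{eq:chain}, we find that the measure $Df-\sigma\nabla f\dd\xi$ has total variation at most $C\|\phi\|_\infty$. Its absolutely continuous part has density $(1-\sigma)\nabla f$. Therefore
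\[
2\int_{\{\det\nabla y<0\}}|(\cof\nabla y)\nabla\phi|\dd x=2\int_{\{\sigma=-1\}}|\nabla f|\dd\xi\le C\|\phi\|_\infty.
\]
Apply this to $\theta\sin(kx_1)$ and $\theta\cos(kx_1)$ with $\theta\in C_c^\infty(\Omega)$, add the two inequalities, divide by $k$, and let $k\to\infty$. This gives $(\cof\nabla y)e_1\cong0$ on $\{\det\nabla y<0\}$. Since $\nabla y$ is invertible a.e., that set is null. Thus $y\in\Y$ and $h\cong\det\nabla y$.

\textbf{Step 3 (Conclusion).} Now $\SE_{y_n}(\eta)\to\SE_y(\eta)$ for every $\eta$, which gives the lower semicontinuity of $\SE$. By \eqref{eq:area}, $\int_{G_n}\psi\dd\xi\to\int_{G_y}\psi\dd\xi$ for every bounded continuous $\psi$. So $\chi_{G_n}\wk\chi_{G_y}$ in $L^2$, and the norms converge. The convergence is therefore strong, that is, $|G_n\triangle G_y|\to0$.
\end{proof}

\subsection{Sobolev deformations}
The next statement combines \cite[Lemma~3.3]{MS} and \cite[Proposition~3.5(i)]{BFM}, and is proved in the same way.

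\begin{proposition}[Stability of topological images]\label{prop:top}
Let $y_n\in\Yc$ converge to $y\in\Y$ weakly in $W^{1,p}$ and a.e. Then $y\in\Yc$. If $\xi_n\to\xi\in T_y$, there is a domain $U$, good for every $y_n$, such that $\xi_n\in V_n(U)$ along a subsequence. Consequently, each compact subset of $T_y$ lies in $T_n$ for large $n$.
\end{proposition}

\begin{proof}
Almost every ball $B\Subset\Omega$ with a given center is regular for $y$ and good for all $y_n$, and a subsequence converges uniformly on $\partial B$. For a.e.\ $x$ we have $y(x)\notin y^*(\partial B)$, by (S2) and $(N^{-1})$. Then (S4) shows that $y(x)\in V_y(B)$ if and only if $y_n(x)\in V_n(B)$ for large $n$ in the subsequence. So $B$ is good for $y$, and $y\in\Yc$.

Let $\xi\in V_y(U')$ with $U'$ good for $y$. By Corollary~\ref{cor:good} and (S1), there is $s<0$ such that $U:=U'_s$ is good for $y$ and all $y_n$, and a subsequence converges uniformly on $\partial U$. Lemma~\ref{lem:nested} gives $\xi\in V_y(U)$, and (S4) gives $\xi_n\in V_n(U)$ along a subsequence. The last assertion follows by contradiction.
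\end{proof}

\subsection{Material images}\label{sub:material}
This subsection is used only in setting (b). We first recover from the lifts the decomposition of $T_y$ obtained in \cite{HM12}.

\begin{lemma}[Cavities]\label{lem:cavities}
Let $y\in\Yc$ with $\SE(y)<\infty$. Then $M_y\cong G_y$. If $y\in\Yk$, then $M_y$ is open.
\end{lemma}

\begin{proof}
We drop the index $y$. By Lemma~\ref{lem:nested}, every good $U$ satisfies
\begin{equation}\label{eq:K}
a\in U\ \Longrightarrow\ K(a)\subset\overline{V(U)},\qquad a\notin\overline U\ \Longrightarrow\ K(a)\cap V(U)=\emptyset.
\end{equation}
Since $|\partial V(U)|=0$, the sets $K(a)$ are pairwise disjoint up to null sets, so there are only countably many cavities. Also, $|K(a)\cap G|\le\int_B\det\nabla y\dd x$ for every good ball $B\ni a$. Hence $|K(a)\cap G|=0$ and $|G\setminus M|=0$.

By \eqref{eq:K} and Corollary~\ref{cor:good}, the cavities that meet $V(U)$ lie in a common bounded set. If $y\in\Yk$, there are thus finitely many of them, and $M$ is open.

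It remains to show, for $U$ good, that almost every point of $H:=V(U)\setminus G$ lies in a cavity. Take $\phi$ from Corollary~\ref{cor:good}, so that $\hat\phi>0$ a.e.\ in $V(U)$. Let $u$ be the lift of $x\mapsto\psi(x)x$, where $\psi\in C^1_c(\Omega)$ equals one on $\supp\phi$. By uniqueness, a lift equals its truncation at a large level, so lifts are bounded. For $\zeta\in C^1_c(\Omega)$, both $\hat\phi\,\hat\zeta$ and $\hat\phi\,\zeta(u)$ are then lifts of $\phi\zeta$. Therefore
\begin{equation}\label{eq:inverse}
\hat\zeta\cong\zeta(u)\quad\text{in }V(U).
\end{equation}

By Proposition~\ref{prop:key}, $H$ has finite perimeter in $V(U)$, and $Du\cong0$ in $H$. So (B4) applies to $u\chi_H$ in $V(U)$. Up to a null set, $H$ is thus a countable union of sets $A=H\cap\{u=a\}$ of positive measure. For such a set, \eqref{eq:inverse} with $\zeta=\phi$ gives $\phi(a)>0$, so $a\in\Omega$. Let $B$ be a good ball centered at $a$, and take $\zeta\in C^1_c(B)$ with $\zeta(a)=1$. Then $\hat\zeta\cong1$ in $A$, while $\hat\zeta\cong0$ outside $V(B)$. Shrinking $B$, we obtain $|A\setminus K(a)|=0$, and in particular $a\in C_y$.
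\end{proof}

The following is the counterpart of \cite[Lemma~3.11(ii) and Proposition~3.15]{BFM}. The proof does not use distributional determinants.

\begin{proposition}[Stability of material images]\label{prop:material}
In Proposition~\ref{prop:top}, suppose also that $y_n\in\Yk$, that $\SE(y_n)$ and $\SE(y)$ are finite, and that $|G_n\triangle G_y|\to0$. Then $y\in\Yk$, and each compact subset of $M_y$ lies in $M_n$ for large $n$.
\end{proposition}

\begin{proof}
Fix $a\in\Omega$ and any subsequence. By (S1), (S2), and (S4), almost every small ball $B$ centered at $a$ admits a further subsequence along which
\begin{equation}\label{eq:balls}
|V_n(B)\triangle V_y(B)|\to0,\qquad\text{and every limit of points }\xi_n\in\overline{V_n(B)}\text{ lies in }\overline{V_y(B)}.
\end{equation}
Suppose that $a_n\in C_{y_n}$ and $a_n\to a$ along a subsequence. Then $K_n(a_n)\subset\overline{V_n(B)}$ for large $n$. Using \eqref{eq:balls} and shrinking $B$, we get
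\begin{equation}\label{eq:limitcav}
|K_y(a)|\ge\kappa,\qquad\text{and }\xi\in K_y(a)\text{ whenever }K_n(a_n)\ni\xi_n\to\xi.
\end{equation}

Let $a\in C_y$. For $B$ as above we have $|V_y(B)\setminus G_y|\ge|K_y(a)|>0$, so $|V_n(B)\setminus G_n|>0$ for infinitely many $n$. By Lemma~\ref{lem:cavities} and \eqref{eq:K}, $C_{y_n}$ meets $\overline B$ for these $n$. Thus $a$ is a limit of points $a_n\in C_{y_n}$ along a subsequence, and \eqref{eq:limitcav} shows that $y\in\Yk$.

If the second assertion fails, then along a subsequence there are $\xi_n\notin M_n$ with $\xi_n\to\xi\in M_y$. By Proposition~\ref{prop:top}, we may assume $\xi_n\in V_n(U)$ for a fixed $U\Subset\Omega$. Then $\xi_n\in K_n(a_n)$ for some $a_n\in C_{y_n}$, and $a_n\in\overline U$ by \eqref{eq:K}. A subsequence of $(a_n)$ converges in $\Omega$, so \eqref{eq:limitcav} places $\xi$ in a cavity of $y$. This contradicts $\xi\in M_y$.
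\end{proof}

\section{Coercivity and lower semicontinuity of Eulerian-Lagrangian energies}\label{sec:main}

\subsection{The energies}
Let $Z\subset\R^m$ be measurable. The density $W(F,z)\in[0,\infty]$ is defined for $\det F>0$ and $z\in Z$, and satisfies the hypotheses of \cite{BFM}:
\begin{enumerate}[(W1)]
\item \textbf{Continuity:} $W$ is continuous.
\item \textbf{Coercivity:} $W(F,z)\ge c|F|^p+\gamma(\det F)$, where $c>0$ and $\gamma$ satisfies \eqref{eq:gamma}.
\item \textbf{Polyconvexity:} $W(F,z)=\Psi(\mu(F),\det F,z)$, where $\mu(F)\in\R^P$ lists the minors of order at most $N-1$. The function $\Psi\colon\R^P\times(0,\infty)\times Z\to[0,\infty]$ is continuous, and $\Psi(\cdot,\cdot,z)$ is convex for each $z$.
\end{enumerate}
A \emph{state} is a pair $(y,v)$ with $v\in L^2(G_y;\R^m)$ that belongs to one of the classes below. It is \emph{admissible} if $v\in Z$ a.e. Its energy is then
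\[
\F(y,v):=\int_\Omega W(\nabla y,v\circ y)\dd x+\int_{G_y}|\nabla v|^2\dd\xi+\mathcal E(y,v).
\]
Each class comes with an open set $O_y$ and a surface term $\mathcal E$.
\begin{enumerate}[(a)]
\item $y\in\Yc$, $O_y:=T_y$, and $\bar v\in GSBV^2(O_y;\R^m)$. With $\lambda_1\ge\lambda_3>0$,
\[
\mathcal E(y,v):=\lambda_1\SE(y)+\lambda_3\haus(J_v\cap T_y).
\]
\item $y\in\Yk$ with $\SE(y)<\infty$, $O_y:=M_y\cong G_y$, and $v\in W^{1,2}(O_y;\R^m)$. With $\lambda_1>0$,
\[
\mathcal E(y,v):=\lambda_1\SE(y).
\]
\item $y\in\Yf$, $O_y:=\R^N$, and $\bar v\in GSBV^2(O_y;\R^m)$. With $\lambda_1>0$ and $\lambda_2\ge\lambda_3>0$,
\[
\mathcal E(y,v):=\lambda_1\SE(y)+\lambda_2\per(G_y;\R^N)+\haus(J_y)+\lambda_3\haus(J_v).
\]
\end{enumerate}

\subsection{The main theorem}

\begin{theorem}[Coercivity and lower semicontinuity]\label{thm:main}
Assume {\rm(W1)--(W3)} and fix one of the settings {\rm(a)--(c)}. Let $(y_n,v_n)$ be admissible states with
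\[
\sup_n\big\{\|y_n\|_{L^p(\Omega)}+\|v_n\|_{L^2(G_n)}+\F(y_n,v_n)\big\}<\infty.
\]
Then there is a state $(y,v)$ in the same class such that, along a subsequence,
\begin{gather}
y_n\to y\ \text{in }L^1(\Omega),\qquad\nabla y_n\wk\nabla y\ \text{in }L^p(\Omega),\qquad\det\nabla y_n\wk\det\nabla y\ \text{in }L^1(\Omega),\label{eq:c1}\\
\bar v_n\to\bar v\ \text{in }L^1(\R^N),\qquad\bar v_n\wk\bar v\ \text{in }L^2(\R^N),\qquad\chi_{G_n}\nabla v_n\wk\chi_{G_y}\nabla v\ \text{in }L^2(\R^N),\label{eq:c2}\\
v_n\circ y_n\to v\circ y\ \text{in measure in }\Omega.\label{eq:c3}
\end{gather}
In {\rm(a)} and {\rm(b)}, also $y_n\wk y$ in $W^{1,p}$. If $(v_n\circ y_n)$ is equi-integrable, then $v\circ y\in L^1(\Omega)$ and \eqref{eq:c3} holds in $L^1(\Omega)$. If $v\in Z$ a.e., then
\[
\F(y,v)\le\liminf_{n\to\infty}\F(y_n,v_n).
\]
\end{theorem}

\begin{remark}
In \cite{BFM}, the equi-integrability of $(v_n\circ y_n)$ is a standing hypothesis. Here it serves only to improve \eqref{eq:c3}.
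\end{remark}

\begin{proof}
Set
\[
\mathcal J(y,v):=\haus(J_v\cap O_y)+\per(G_y;O_y).
\]
This quantity vanishes in setting (b). In the other two settings we have, using Proposition~\ref{prop:key} in (a),
\begin{equation}\label{eq:split}
\mathcal E(y,v)=\begin{cases}
(\lambda_1-\lambda_3)\SE(y)+\lambda_3\mathcal J(y,v)&\text{in (a)},\\[2pt]
\lambda_1\SE(y)+(\lambda_2-\lambda_3)\per(G_y;\R^N)+\haus(J_y)+\lambda_3\mathcal J(y,v)&\text{in (c)}.
\end{cases}
\end{equation}
So $\SE(y_n)$ and $\mathcal J(y_n,v_n)$ are bounded in all cases. We pass to a subsequence along which the energy tends to its lower limit and each of its terms converges.

\textbf{Step 1 (Compactness of deformations).} We use (W2) together with Rellich's theorem in (a) and (b), and with (B2) in (c). This gives a subsequence and a map $y$ for which the first two convergences in \eqref{eq:c1} hold and $y_n\to y$ a.e. In (a) and (b), $y_n\wk y$ in $W^{1,p}$. In (c), $y\in SBV^p$, $\|y\|_\infty\le b$, and $\haus(J_y)\le\liminf_n\haus(J_{y_n})$.

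By (B3), $\mu(\nabla y_n)\wk\mu(\nabla y)$ in $L^1$. Proposition~\ref{prop:closure} now gives $y\in\Y$, the last convergence in \eqref{eq:c1}, the inequality $\SE(y)\le\liminf_n\SE(y_n)$, and $|G_n\triangle G_y|\to0$. We may assume that $\chi_{G_n}\to\chi_{G_y}$ a.e.

By Proposition~\ref{prop:top} in (a) and Proposition~\ref{prop:material} in (b), $y$ belongs to the required class and
\begin{equation}\label{eq:exhaust}
\text{each compact subset of $O_y$ lies in $O_{y_n}$ for large $n$.}
\end{equation}
In (c), both facts are clear. In all cases, $|G_y\setminus O_y|=0$.

\textbf{Step 2 (Compactness of Eulerian maps).} Let $w_n:=(\bar v_n,\chi_{G_n})$. Both $w_n$ and $\nabla w_n\cong(\chi_{G_n}\nabla v_n,0)$ are bounded in $L^2(\R^N)$. By Lemma~\ref{lem:jump}, $w_n\in GSBV^2(O_{y_n})$, and its jump set there has measure $\mathcal J(y_n,v_n)$.

In view of \eqref{eq:exhaust}, we can apply (B2) on an increasing sequence of open sets $A_k\Subset O_y$ exhausting $O_y$. A diagonal subsequence converges a.e.\ in $O_y$ to some $w\in GSBV^2(O_y)$, with $\nabla w_n\wk\nabla w$ in every $L^2(A_k)$ and
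\[
\haus(J_w\cap O_y)\le\liminf_{n\to\infty}\mathcal J(y_n,v_n).
\]
Outside $G_y$ we have $w_n\to0$ a.e., because $\chi_{G_n}\to0$ a.e.\ there. Hence $w=(\bar v,\chi_{G_y})$ for some $v\in L^2(G_y;\R^m)$, and $\bar v_n\to\bar v$ a.e.\ in $\R^N$. Lemma~\ref{lem:jump} yields $\bar v\in GSBV^2(O_y)$ and
\begin{equation}\label{eq:J}
\mathcal J(y,v)\le\liminf_{n\to\infty}\mathcal J(y_n,v_n).
\end{equation}

Outside $G_y$, the $L^1$ norms of $\bar v_n$ and $\chi_{G_n}\nabla v_n$ are at most $C|G_n\setminus G_y|^{1/2}$, which tends to zero. On $G_y$, which has finite measure, Vitali's theorem applies to $(\bar v_n)$. Together with the $L^2$ bounds and the weak convergence on each $A_k$, this proves \eqref{eq:c2}. In (b), the weak convergences in \eqref{eq:c2} and property \eqref{eq:exhaust} show that $v\in W^{1,2}(M_y)$.

Lemma~\ref{lem:comp} with $f_n=\bar v_n$ gives \eqref{eq:c3}. Under equi-integrability, Vitali's theorem improves this to convergence in $L^1$.

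\textbf{Step 3 (Lower semicontinuity).} The Dirichlet term is lower semicontinuous by \eqref{eq:c2}. The surface term is lower semicontinuous by \eqref{eq:split}, \eqref{eq:J}, and Step~1. In (c) we also use the lower semicontinuity of the perimeter under $L^1$ convergence.

The elastic term is covered by Ioffe's theorem, once we account for the fact that the domain of $\Psi$ is not closed. Put $z_n:=v_n\circ y_n$ and $z:=v\circ y$. These maps take values in $Z$ a.e., and we may assume that $z_n\to z$ a.e. By the theorems of Lusin and Egorov, there are compact sets $E\subset\Omega$ with $|\Omega\setminus E|$ arbitrarily small on which all these maps are continuous and $Z$-valued, and $z_n\to z$ uniformly. Then $Z_E:=z(E)\cup\bigcup_nz_n(E)$ is a compact subset of $Z$.

Let $\gamma_0$ be the supremum of the affine minorants of $\gamma$. It tends to infinity at $0^+$, since $L(1-h/\delta)\le\gamma(h)$ whenever $\gamma\ge L>0$ on $(0,\delta)$. Define
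\[
\Phi(\mu,h,\zeta):=\max\{\Psi(\mu,h,\zeta),\gamma_0(h)\}\quad\text{if }h>0\text{ and }\zeta\in Z_E,\qquad\Phi:=\infty\quad\text{otherwise}.
\]
This function is lower semicontinuous and convex in $(\mu,h)$. By (W2), $\Phi(\mu(F),\det F,\zeta)=W(F,\zeta)$ for $\det F>0$ and $\zeta\in Z_E$. Therefore \eqref{eq:ioffe} gives
\[
\int_EW(\nabla y,z)\dd x\le\liminf_{n\to\infty}\int_\Omega W(\nabla y_n,z_n)\dd x.
\]
Letting $|\Omega\setminus E|\to0$ completes the proof.
\end{proof}

\begin{corollary}[Existence of minimizers]
Let $Z$ be compact. In {\rm(a)} and {\rm(b)}, prescribe the trace of $y$ on a subset of $\partial\Omega$ of positive $\haus$-measure. In {\rm(c)}, prescribe $y$ on a measurable subset of $\Omega$. If some admissible state with these data has finite energy, then $\F$ attains its minimum among such states.
\end{corollary}

\begin{proof}
Along a minimizing sequence, $\|y_n\|_{L^p}$ is bounded, by the Poincar\'e inequality or because $\|y_n\|_\infty\le b$. Moreover, $\|v_n\|_{L^2}^2\le C\int_\Omega\det\nabla y_n\dd x$ is bounded by (W2). So Theorem~\ref{thm:main} applies. The prescribed data pass to the limit, and $v\in Z$ a.e.\ by \eqref{eq:c3}, since $Z$ is closed.
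\end{proof}

\end{document}
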